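# Excess work scaling of slowly driven open quantum systems without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excess work of a slow process of duration $\tau$ decays as $1/\tau^2$ when system and environment together are gapped. We remove the gap assumption for a system coupled linearly to a harmonic bath at zero temperature. We prove that the excess work equals the energy radiated into classical oscillators by the ground-state mean of the coupling operator. The error bound depends neither on the total gap nor on the number of oscillators. For a spectral density $\omega^s$, the excess work generically scales as $\tau^{-\min(s,2)}$, with a logarithm at $s=2$. For an Ohmic bath, this derives the $1/\tau$ law and its metric from Hamiltonian dynamics, with no linear response or Markov approximation. The results cover gapped systems at small but fixed coupling. At arbitrary coupling, they cover uniformly convex anharmonic traps and the biased spin-boson model.

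## I. Introduction

Driving a quantum system in finite time costs more energy than driving it quasistatically. The geometric approach describes this extra cost by a metric on the space of control parameters and predicts that it decays as $\tau^{-1}$ [1,2]. Its usual derivations start from linear response theory or from a master equation.

Soriani, Miranda and Bonança [3] tested this prediction against Hamiltonian dynamics. Using adiabatic perturbation theory, they found a $\tau^{-2}$ decay whenever system plus environment is gapped. They recovered $\tau^{-1}$ in one linear model, a harmonic trap dragged through an infinite Ohmic bath. They left open the conditions under which Hamiltonian quantum dynamics yields this scaling.

Related results are available for quadratic models, such as the resonant level [4] and Gaussian fields [5]. Within linear response, critical chains can show $\tau^{-2}$ despite being gapless [6]. Also within linear response, the Korringa–Shiba relation ties zero-temperature friction to the static susceptibility [7].

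Rigorous adiabatic theorems address neighboring questions. The many-body theorem of Ref. [8] requires a gap. Theorems without a gap [9,10] show that the state is followed, but do not give the leading excess work. Reference [11] treats a dephasing bath whose coupling vanishes as $\tau\to\infty$. Closest in spirit is Ref. [12], which derives a radiation formula for slow, heavy particles coupled to a massless field.

Here we answer the question of Ref. [3] for harmonic baths at zero temperature, away from phase transitions. The system need not be linear or semiclassical, and neither the coupling nor the driving amplitude tends to zero. A finite static susceptibility takes the place of the gap. To our knowledge, the resulting asymptotics have not been proved before in this generality.

We borrow two ideas. The first is to add bath modes one frequency shell at a time [13]. The second is to control the infrared behavior by a susceptibility, as in existence proofs for ground states [14,15]. The new step is a change of frame in which the rate of change of the Hamiltonian is bounded by the excitation energy itself.

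Section II recalls the geometric approach, and Sec. III introduces the model. Section IV contains the main result, the scaling laws and the optimal protocols. Examples follow in Sec. V, a discussion in Sec. VI and conclusions in Sec. VII. The static estimates are proved in the appendices.

## II. Geometric approach

Let the parameters $\boldsymbol\lambda$ depend on $u=t/\tau\in[0,1]$. Dots denote $t$ derivatives and primes denote $u$ derivatives. The geometric approach asserts that
$$
W_{\rm ex}\simeq\frac1\tau\int_0^1\boldsymbol\lambda'^{\,T}\boldsymbol\zeta(\boldsymbol\lambda)\,\boldsymbol\lambda'\,du ,\tag{1}
$$
where $\boldsymbol\zeta$ is the friction tensor. It also asserts that the geodesics of $\boldsymbol\zeta$ are the optimal protocols. We will examine both statements.

## III. Excess work for open systems

We set $\hbar=1$ and use the Caldeira–Leggett coupling [16],
$$
H(u)=H_S(u)+\sum_k\Big[\frac{p_k^2}{2m_k}+\frac{\kappa_k}{2}(x_k-Q)^2-\frac{\omega_k}{2}\Big],\qquad \kappa_k=m_k\omega_k^2 .\tag{2}
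$$
Here $Q$ is a fixed observable of the system. The $H_S(u)$ form a $C^2$ family of matrices, or of closed semibounded quadratic forms with a common domain. In the latter case we require $Q^2$ to be form bounded by $H_S$, and the dynamics is understood in the form sense [17].

The frequencies may be discrete or continuous. They lie in $[\omega_{\min},\omega_D]$, and $\kappa_{\rm tot}=\sum_k\kappa_k$ is finite. The spectral density is $J(\omega)=\frac\pi2\sum_k\kappa_k\omega_k\delta(\omega-\omega_k)$.

We keep $\omega_{\min}>0$, but no estimate will depend on it. A gapless bath is treated by raising all lower frequencies to $\omega_{\min}$ at fixed $\kappa_k$, and then letting $\omega_{\min}\to0$ at fixed $\tau$. Our statements hold for every limit point.

The process starts in the ground state of $H(0)$. Let $E(u)$ be the ground-state energy and $q(u)$ the ground-state mean of $Q$. The excess work is
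$$
W_{\rm ex}=\langle H(1)\rangle_{t=\tau}-E(1).\tag{3}
$$

### A. Radiated energy

A classical oscillator attached to a moving point $g(t)$, and initially at rest at that point, acquires the complex amplitude
$$
z_k[g](t)=-\int_0^te^{-i\omega_k(t-t_1)}\dot g(t_1)\,dt_1 .
$$
The total energy left in the oscillators is
$$
\mathcal R[g]=\frac12\sum_k\kappa_k|z_k[g](\tau)|^2=\frac1\pi\int\frac{J(\omega)}{\omega}\Big|\int_0^\tau\dot g\,e^{i\omega t}dt\Big|^2d\omega .\tag{4}
$$

By Ehrenfest's equations, $\langle x_k-Q\rangle+i\langle p_k\rangle/(m_k\omega_k)=z_k[\langle Q\rangle]$. Displacing oscillator $k$ in phase space changes $\langle H\rangle$ only through the term $\kappa_k|z_k|^2/2$. Cancelling these amplitudes cannot take the energy below $E(1)$. Hence every protocol obeys
$$
W_{\rm ex}\ge\mathcal R[\langle Q\rangle].\tag{5}
$$

With $\Gamma(t)=\sum_k\kappa_k\cos\omega_kt$, the bilinear form associated with $\mathcal R$ is
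$$
\mathcal R[g,b]=\frac12\int_0^\tau\dot b\,F\,dt,\qquad F(t)=\int_0^\tau\Gamma(t-t_1)\dot g(t_1)\,dt_1 .
$$
Suppose that $g$ is a $C^2$ function of $u$. Then
$$
\dot F=\Gamma(t)\dot g(0)-\Gamma(t-\tau)\dot g(\tau)+\int_0^\tau\Gamma(t-t_1)\ddot g(t_1)\,dt_1 ,
$$
and integration by parts gives
$$
|\mathcal R[g,b]|\le C\|g\|_{C^2}\sup|b|\;\frac1\tau\int_0^\tau|\Gamma|\,dt .\tag{6}
$$
The same holds for any subset or weighting of the oscillators.

### B. Conditions

Choose a frequency $\epsilon_0$ and let $\epsilon_j=2^{-j}\epsilon_0$. Shell $j\ge1$ consists of the oscillators with $\epsilon_j<\omega_k\le\epsilon_{j-1}$. Let $\mu_j$ be the sum of their $\kappa_k$, and let $\mu_{>j}=\sum_{i>j}\mu_i$.

The system and the oscillators above $\epsilon_0$ form the *core*. Its Hamiltonian $K(u)$ is Eq. (2) restricted to those oscillators, plus $\mu_{>0}(Q-\bar q)^2/2$. This amounts to freezing the other oscillators at a position $\bar q(u)$. Let $E_K$ be the ground-state energy of $K$.

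We assume that, for some $C^2$ function $\bar q$, some $\chi$, some $\rho\in(0,1]$ and all $u$:

- **(A)** The ground state of $K$ is nondegenerate, with gap at least $\rho\epsilon_0$.
- **(B)** $h(Q-\bar q)\le K-E_K+\epsilon_0+\chi h^2$ for all real $h$.
- **(C)** $\sum_{j\ge1}\sqrt{\chi\mu_j}\le g_\rho$, where $g_\rho>0$ is a constant fixed in Appendix A that depends only on $\rho$.

The coupling need not be weak, because $\epsilon_0$ may be small. Suppose that
$$
\sum_{\omega_k\le\epsilon}\kappa_k\le\text{const}\times\epsilon^s\quad\text{for some }s>0 .\tag{7}
$$
Appendix B then verifies (A)–(C) in each of the following cases.

**(a)** $H_S(u)$ has a nondegenerate gapped ground state, and the constant in Eq. (7) is small enough.

**(b)** $H_S=P^2/2M+V(Q,u)$ with $\partial_Q^2V\ge a>0$. The coupling is arbitrary.

**(c)** The system has finitely many levels, the coupling is arbitrary, and no phase transition is met. Precisely, there are a continuous function $c(u)$ and a constant $\chi_0$ with the following property. When the oscillators of the gapless bath are measured from $c$, the Hamiltonian has at most one ground state in Fock space, and
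$$
\inf{\rm spec}\,[H-h(Q-c)]\ge E-\chi_0h^2\quad\text{for all real }h.\tag{8}
$$
Equation (8) expresses the finiteness of the static susceptibility.

## IV. Excess work in slow processes

Let $\Gamma_n$ and $\mathcal R_n$ denote $\Gamma$ and $\mathcal R$ restricted to $\omega_k\le\epsilon_n$.

**Main result.** *Under (A)–(C), the ground state of $H(u)$ is nondegenerate and $q$ is $C^2$. For all $\tau>0$ and all integers $0\le n\le l$,*
$$
\big|W_{\rm ex}-\mathcal R[q]\big|\le Cr^2,\qquad \sup_t|\langle Q\rangle-q|\le Cr,\tag{9}
$$
*where*
$$
r=\frac1\tau\Big[1+\sum_{j=1}^{n}\frac{\sqrt{\mu_j}}{\epsilon_j}+\sum_{j=n+1}^{l}\sqrt{\frac{\mu_j}{\epsilon_j}}+\int_0^\tau|\Gamma_n|\,dt\Big]+\sqrt{\mu_{>l}\,\epsilon_l}.\tag{10}
$$
*In fixed units, $C$ depends only on $\epsilon_0$, $\rho$, $\chi$, $\kappa_{\rm tot}$ and bounds on the first two derivatives of $\bar q$ and $K$. The derivatives of $K$ are measured relative to $K-E_K+\epsilon_0$.*

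If there are no oscillators below $\epsilon_0$, then $r=1/\tau$, and we recover the gapped estimate $W_{\rm ex}=O(\tau^{-2})$ of Ref. [3].

### A. Derivation

Appendix A constructs functions $q_j(u)$, a unitary $U(u)$, a fixed unit vector $\Omega$ and an operator $L(u)\ge0$ with $L\Omega=0$. Let $H^c$ be $H$ with shell $j$ measured from $q_{j-1}$ for $j\le l$, and from $q_l$ for $j>l$. Write
$$
U^\dagger H^cU=E_l+G_0,\qquad B=U^\dagger QU-q_l ,
$$
where the number $E_l$ is chosen so that $\langle\Omega,G_0\Omega\rangle=0$. The construction gives
$$
\|q_j\|_{C^2}\le C,\qquad\|q-q_j\|_{C^2}\le C\sqrt{\mu_{>j}\epsilon_j},\tag{11}
$$
$$
G_0\ge\tfrac14L-C\mu_{>l}\epsilon_l,\qquad \pm G_0,\ \pm G_0'\le C(L+\mu_{>l}\epsilon_l).\tag{12}
$$

We say that an observable $X(u)$ has *size* $\alpha$ if both $hX$ and $hX'$ are at most $L+C\alpha^2h^2$ for all real $h$. Sizes add under sums. Let $P_j$ be the total momentum of shell $j$. Appendix A also shows the following.

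- $B$ has size $1$.
- Up to a c-number, $U^\dagger P_jU$ has size $\sqrt{\mu_j}/\epsilon_j$ for $j\le l$.
- Up to a c-number, $iU^\dagger U'$ has size $1+\sum_{j\le l}\sqrt{\mu_j/\epsilon_j}$.

Next we remove the radiation. We displace each oscillator with $\omega_k\le\epsilon_n$ by a further position $y_k$ and momentum $\pi_k$, where $y_k+i\pi_k/(m_k\omega_k)=z_k[q_l]$. These obey
$$
\dot y_k=\pi_k/m_k-\dot q_l,\qquad\dot\pi_k=-\kappa_ky_k .
$$
If $c_k$ is the static shift of that oscillator in $H^c$, the generator of the dynamics gains the terms
$$
(\pi_k/m_k-\dot y_k-\dot c_k)\,p_k+(\kappa_ky_k+\dot\pi_k)\,x_k-\kappa_ky_kQ .
$$
The coefficient of $x_k$ vanishes, and that of $p_k$ is $\dot q_l-\dot c_k$. After applying $U^\dagger$ and dropping c-numbers, the state therefore evolves with
$$
G=G_0+Z-fB,\qquad f(t)=-\int_0^t\Gamma_n(t-t_1)\dot q_l(t_1)\,dt_1,
$$
$$
Z=-iU^\dagger\dot U+U^\dagger\Big[\sum_{j=n+1}^{l}(\dot q_l-\dot q_{j-1})P_j-\sum_{j=1}^{n}\dot q_{j-1}P_j\Big]U .
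$$

Equation (11) gives $\|q_l-q_{j-1}\|_{C^2}\le C\sqrt{\epsilon_j}$, so $Z$ has size $r$. The computation leading to Eq. (6) gives
$$
\sup|f|+\int_0^\tau|\dot f|\,dt\le Cr .\tag{13}
$$
Consequently $\pm(Z-fB)\le L/8+Cr^2$. Taking averages in the moving frame, we can choose $C_1$ such that
$$
\mathcal E(t):=\langle G\rangle+C_1r^2\ge\tfrac18\big(\langle L\rangle+r^2\big).
$$

Initially $\langle G_0\rangle=E-E_l\le0$. Equation (12) then gives $\langle L\rangle\le Cr^2$, so $\mathcal E(0)\le Cr^2$. The derivative bounds, together with $\pm B\le L/r+Cr$, give
$$
\dot{\mathcal E}=\big\langle G_0'/\tau+\dot Z-fB'/\tau-\dot fB\big\rangle\le C\Big(\frac1\tau+\frac{|\dot f|}{r}\Big)\mathcal E .
$$
By Eq. (13), the coefficient has a bounded time integral. Grönwall's inequality yields
$$
\langle L\rangle\le Cr^2\qquad(0\le t\le\tau).\tag{14}
$$
In particular, $b(t)=\langle Q\rangle_{\rm lab}-q_l=\langle B\rangle$ is $O(r)$. With Eq. (11), this proves the second bound in Eq. (9).

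Now remove only the displacements $(y_k,\pi_k)$ from the final laboratory state. The resulting energy is $E_l+\langle G_0\rangle$. By Eqs. (12) and (14), this equals $E+O(r^2)$. The removal changes the amplitudes from $z_k[q_l+b]$ to $z_k[b]$. Hence
$$
W_{\rm ex}=\mathcal R_n[q_l+b]-\mathcal R_n[b]+O(r^2)=\mathcal R_n[q_l]+2\mathcal R_n[q_l,b]+O(r^2).
$$
The cross term is $O(r^2)$ by Eq. (6). So is $\mathcal R_n[q]-\mathcal R_n[q_l]=\mathcal R_n[q+q_l,q-q_l]$. Finally, $|z_k[q]|\le C/(\omega_k\tau)$ implies $\mathcal R[q]-\mathcal R_n[q]=O(r^2)$. This proves Eq. (9).

### B. Scaling laws

Take $J(\omega)=\eta\omega^s$ for $\omega\le\omega_D$, so that $\mu_j\asymp\epsilon_j^s$. Each $q_j$ is independent of $\omega_{\min}$ once $\omega_{\min}\le\epsilon_j$. By Eq. (11), $q$ therefore converges in $C^2$ as $\omega_{\min}\to0$, and Eq. (9) passes to the limit.

For $s<1$ we have $|\Gamma_n|\le Ct^{-s}$. For $s\ge1$ we have $|\Gamma_n|\le C\min(\epsilon_n^s,\epsilon_n^{s-1}/t)$. Choose $\epsilon_l\asymp1/\tau$, and choose $n$ as follows.

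| Bath exponent | Choice of $n$ | Bound on $r$ |
|---|---|---|
| $0<s<1$ | $n=0$ | $C\tau^{-s}$ |
| $1\le s<2$ | $n=0$ | $C\tau^{-1}\ln\tau$ |
| $s=2$ | $\epsilon_n\asymp1/\ln\tau$ | $C\tau^{-1}\ln\ln\tau$ |
| $s>2$ | $n=l$ | $C\tau^{-1}$ |

Define $\hat q(\nu)=\int_0^1q'e^{i\nu u}du$. Then $i\nu\hat q$ equals $q'(1)e^{i\nu}-q'(0)$ plus a bounded, square-integrable function. Substituting $\nu=\omega\tau$ in Eq. (4), we obtain
$$
W_{\rm ex}=\begin{cases}\dfrac{\eta}{\pi\tau^{s}}\displaystyle\int_0^\infty\nu^{s-1}|\hat q(\nu)|^2d\nu+O(r^2),&0<s<2,\\[3mm]
\dfrac\eta\pi\big[q'(0)^2+q'(1)^2\big]\dfrac{\ln\tau}{\tau^2}+O(r^2),&s=2,\\[3mm]
O(\tau^{-2}),&s>2.\end{cases}\tag{15}
$$
In the first two lines the error is of lower order. The first coefficient is positive unless $q$ is constant.

The last line is sharp whenever $q'(0)^2+q'(1)^2>0$. To see this, weight the oscillators by a smooth bump $0\le\theta(\omega/\epsilon)\le1$ supported in $[\epsilon,2\epsilon]$. The weighted kernel has $\int_0^\infty|\Gamma|\,dt\propto\epsilon^{s-1}$. Equations (5), (6) and (9), with the Riemann–Lebesgue lemma, give
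$$
\liminf_{\tau\to\infty}\tau^2W_{\rm ex}\ge c_1\epsilon^{s-2}-C\epsilon^{s-1},\qquad c_1>0 .
$$
This is positive for small $\epsilon$. Thus the $\tau^{-2}$ law does not need a gap, and its threshold is $s=2$.

For an Ohmic bath, Plancherel's theorem turns Eq. (15) into
$$
W_{\rm ex}=\frac\eta\tau\int_0^1q'^2\,du+O\Big(\frac{\ln^2\tau}{\tau^2}\Big).\tag{16}
$$
This is Eq. (1) with $\zeta_{ab}=\eta\,\partial_aq\,\partial_bq$. Among power-law baths, the $\tau^{-1}$ scaling therefore occurs *if and only if the bath is Ohmic and the process changes the mean of the coupling operator*.

### C. Optimizing the excess work

Suppose that the bath is Ohmic and $q$ is monotonic along the path. Over smooth reparametrizations, the infimum of the coefficient in Eq. (16) is $\eta(\Delta q)^2$, where $\Delta q=q(1)-q(0)$. It is approached by moving $q$ at constant speed.

For a system with finitely many levels, no other control does better asymptotically. Consider any $H_S(t)$ with the same end points, however fast or strong, and let $x(t)=\langle Q\rangle$. Let $\varphi$ be the indicator of $[-\sqrt\tau,\tau+\sqrt\tau]$ convolved with a fixed real Schwartz function. We take the Fourier transform of that function to be supported in $[-\omega_D,\omega_D]$, bounded by one, and equal to one at zero.

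On $[0,\tau]$, both $\varphi-1$ and $\tau\dot\varphi$ tend to zero uniformly. Since $|x|\le\|Q\|$, integration by parts and the Cauchy–Schwarz inequality in frequency give
$$
|x(\tau)-x(0)|-o(1)\le\Big|\int_0^\tau\varphi\,\dot x\,dt\Big|\le\sqrt{(\tau+2\sqrt\tau)\,\mathcal R[x]/\eta}.
$$
Taking $l$ beyond the last shell in Eq. (12), and using the size of $B$, gives $|x(\tau)-q(1)|\le C\sqrt{W_{\rm ex}}$. With Eq. (5), we conclude that
$$
\lim_{\tau\to\infty}\ \tau\inf_{\rm protocols}W_{\rm ex}=\eta(\Delta q)^2 .\tag{17}
$$

## V. Examples

### A. Example: spin-boson model

Let $H_S=-\Delta\sigma^x-\lambda\sigma^z$ and $Q=\sigma^z$, with $\Delta>0$ and $\lambda>0$. The Feynman–Kac formula identifies $E$ with the free energy of a ferromagnetic continuum Ising model in the field $\lambda$ [14].

By the GHS inequality [18], the magnetization $c=-\partial_\lambda E$ is concave for $\lambda>0$. It is also bounded, and hence locally Lipschitz. This gives Eq. (8) for small $h$, and $|c|\le1$ gives it for large $h$. The semigroup $e^{-tH}$ is positivity improving, so the ground state cannot be degenerate.

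Case (c) thus applies at every coupling strength. For an Ohmic bath and a ramp of $\lambda$, we find $\zeta=\eta(dq/d\lambda)^2$. The Korringa–Shiba friction [7] therefore governs ramps of finite amplitude. Since $q$ is monotonic in $\lambda$, Eq. (17) also holds.

### B. Example: anharmonic Brownian motion in a finite bath

Take case (b) with $N$ oscillators,
$$
\omega_k=\big(k-\tfrac12\big)\frac{\omega_D}{N},\qquad\kappa_k=\frac{2\eta\omega_D}{\pi N}.
$$
The recurrence time is $t_R=2\pi N/\omega_D$. Here $\mu_j\le C\epsilon_j$, and $\Gamma_0$ is a Dirichlet kernel with $\int_0^\tau|\Gamma_0|\,dt\le C(1+\tau/t_R)\ln\tau$ for large $\tau$.

Extending the sum in Eq. (4) to all $k\ge1$ costs $O(\tau^{-2})$. Parseval's identity then gives, uniformly in $N$,
$$
W_{\rm ex}=\frac\eta\tau\sum_{m\in\mathbb Z}(-1)^m\!\int q'(u)\,q'\Big(u+\frac{mt_R}{\tau}\Big)du+O\Big[\Big(\frac1\tau+\frac1{t_R}\Big)^2\ln^2\tau\Big],\tag{18}
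$$
where $q'=0$ outside $[0,1]$.

For $\tau\le t_R$, only $m=0$ contributes. A finite, gapped system thus obeys the geometric law up to its recurrence time. The other terms describe the crossover at fixed $\tau/t_R$. This quantifies the noncommutation of large $N$ and large $\tau$ suggested in Ref. [3].

## VI. Discussion

We assumed no relaxation mechanism, decay of correlations or factorized initial state. Conditions (A)–(C) are static. The protocol need not start or end at zero speed, so linear ramps are included.

We did assume zero temperature and a harmonic bath coupled through one observable. We also excluded phase transitions, such as the localized phase of the spin-boson model at zero bias. For $s>2$ we determine the exponent but not its coefficient. We do not know whether the logarithms in the error terms are necessary.

## VII. Conclusion

For the open systems considered here, the $\tau^{-2}$ law of gapped dynamics and the $\tau^{-1}$ law of the geometric approach both follow from Eq. (9). The low-frequency spectral density selects the exponent. In the Ohmic case, ground-state averages determine the metric, and for finite-level systems its monotonic geodesics are asymptotically optimal among all controls. Extensions to positive temperature and to interacting environments remain open.

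## Appendix A: Dressing transformation

Let $H_j$ be the free Hamiltonian of shell $j$ without zero-point energy, and let $\xi_j=\sum_{k\in j}\kappa_kx_k$. The annihilation part $a$ of $\xi_j$ satisfies $a^\dagger a\le\mu_jH_j/2$ and $[a,a^\dagger]\le\mu_j\epsilon_j$. Therefore
$$
\xi_j^2\le2\mu_j(H_j+\epsilon_j),\qquad\xi_{>l}^2\le2\mu_{>l}(H_{>l}+\epsilon_l),\tag{A1}
$$
where the second bound follows in the same way.

### 1. Norms

By (A), Kato's parallel transport [19] gives a $C^2$ unitary $U_K(u)$ that maps the initial ground state of the core to its ground state at $u$. Its generator is built from the ground-state projection. Hence $U_K$ and its derivatives are also bounded on the form domain. Define
$$
L_0=U_K^\dagger(K-E_K)U_K,\qquad L_j=L_0+\sum_{i=1}^jH_i,\qquad L=L_\infty .
$$
Let $\Omega$ be the initial ground state of the core times the vacua of the shells, and let $\Pi=1-|\Omega\rangle\langle\Omega|$. On the core and the first $j$ shells, $L_j$ has ground state $\Omega$ and gap at least $\rho\epsilon_j$.

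On this space, for $w>0$, set
$$
\|\phi\|_w^2=\|\phi\|^2+\frac{\langle\phi,L_j\phi\rangle}{w},\qquad|X|_w=\sup_{\phi,\psi}\frac{|\langle\phi,X\psi\rangle|}{\|\phi\|_w\|\psi\|_w},\qquad[X]_\beta=\sup_{w>0}\frac{|X|_w}{w^\beta}.
$$
The norms of $X$ do not increase when further shells are added. For Hermitian $X$,
$$
\pm X\le[X]_1L_j,\qquad hX\le L_j+[X]_{1/2}^2h^2.\tag{A2}
$$

Write $\epsilon=\epsilon_j$. Until the end of the induction below, $C$ depends only on $\rho$. The gap implies $\|\Pi\phi\|_\epsilon\le C\sqrt{w/\epsilon}\,\|\phi\|_w$. For Hermitian $X$, it follows that
$$
\begin{aligned}
[X]_1&\le C|X|_\epsilon/\epsilon&&\text{if }X\Omega=0,\\
[X]_{1/2}&\le C\sup_{w\ge\epsilon}|X|_w/\sqrt w&&\text{if }\langle\Omega,X\Omega\rangle=0.
\end{aligned}\tag{A3}
$$
Indeed, $X=\Pi X\Pi$ in the first case, and $X=\Pi X+(1-\Pi)X\Pi$ in the second.

For $v\perp\Omega$ with $\|v\|_\epsilon\le1$, define
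$$
T=|v\rangle\langle\Omega|-|\Omega\rangle\langle v|,\qquad V=e^T .
$$
For $w\ge\epsilon$, the operator norm of $T$ with respect to $\|\cdot\|_w$ is at most $2\|v\|_\epsilon$. Thus $|V^\dagger XV-X|_w\le C\|v\|_\epsilon|X|_w$. If $\langle\Omega,X\Omega\rangle=0$, Eq. (A3) gives
$$
\big[V^\dagger XV-\langle V\Omega,XV\Omega\rangle\big]_{1/2}\le(1+C\|v\|_\epsilon)[X]_{1/2}.\tag{A4}
$$

For functions of $u$, we replace every norm by $\sup_u\sum_{i=0}^2\delta^i\|\partial_u^iX\|/i!$, evaluated with $L_j(u)$. Leibniz's rule preserves the product estimates. Equation (A3) is preserved because $\Omega$ is constant.

Let $B_{-1}=U_K^\dagger(Q-\bar q)U_K$. Condition (B) with $h=\pm\sqrt{w/\chi}$ gives the pointwise bound $|B_{-1}|_w\le2\sqrt{\chi w}$ for $w\ge\epsilon_0$. Its derivatives obey the same bound with other constants. The derivatives of $L_0$ annihilate $\Omega$ and are form bounded. We can therefore fix $\delta$ so small that, with derivatives included,
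$$
[L_j]_1\le2,\qquad|B_{-1}|_w\le3\sqrt{\chi w}\quad(w\ge\epsilon_0).
$$

### 2. Induction over shells

We claim that, after step $j\ge0$, the Hamiltonian has the form
$$
E_j+\tilde H_j+\sum_{i>j}(H_i-B_j\xi_i).\tag{A5}
$$
The shells $i>j$ are measured from $q_j$, and $B_j$ is the transformed $Q-q_j$. The operators $\tilde H_j$ and $B_j$ act on the core and the first $j$ shells, and
$$
\tilde H_j\Omega=0,\qquad[\tilde H_j-L_j]_1\le\tfrac12,\qquad[B_j]_{1/2}\le2C_0\sqrt\chi .\tag{A6}
$$
The form (A5) holds at $j=-1$ with $\tilde H_{-1}=L_0$, $q_{-1}=\bar q$ and an empty shell $0$. Put $\gamma_0=g_\rho$, and $\gamma_j=\sqrt{\chi\mu_j}$ for $j\ge1$.

At step $j$, write $B=B_{j-1}$ and $S=\tilde H_{j-1}+H_j$. Shift all shells $i>j$ by a number $b$. Up to c-numbers, their couplings become $-(B-b)\xi_i$, and the remaining terms become
$$
S+Y,\qquad Y=-B\xi_j-\mu_{>j}\,bB .
$$
We set $b=\langle V\Omega,BV\Omega\rangle$ and seek $v$ such that $V\Omega$ is an eigenvector of $S+Y$. Since $(ST-TS)\Omega=Sv$, this is the fixed-point equation
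$$
v=\mathcal F(v):=-S^{-1}\Pi\big(V^\dagger SV-S-ST+TS+V^\dagger YV\big)\Omega .
$$

By Eq. (A6), $|S|_\epsilon\le C\epsilon$. On $\Omega^\perp$, the inverse $S^{-1}$ maps the dual norm to $\|\cdot\|_\epsilon$ with bound $C/\epsilon$. Its derivatives are controlled by $(S^{-1})'=-S^{-1}S'S^{-1}$.

For $j\ge1$, the operator $\xi_j$ acts on a different tensor factor from $B$ and $L_{j-1}$. We may thus insert $h=\pm\xi_j/\gamma_j$ in Eq. (A2). With Eq. (A1), this gives $|B\xi_j|_\epsilon\le C\gamma_j\epsilon$. An empty shell with $j\ge1$ needs no transformation.

Moreover, $|B|_\epsilon\le C\sqrt{\chi\epsilon}$, and $b(v)$ has Lipschitz constant $C\sqrt{\chi\epsilon}$. We have $b(0)=0$ for $j\ge1$, and $|b(0)|\le C\sqrt{\chi\epsilon}$ for $j=0$. Finally, $\chi\mu_{>j}\le g_\rho^2$.

Expanding the exponentials, we find $\|\mathcal F(0)\|_\epsilon\le C\gamma_j$. On a ball of radius $R\le1$, the Lipschitz constant of $\mathcal F$ is at most $C(R+g_\rho)$. For small $g_\rho$, the contraction principle provides a $C^2$ solution with
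$$
\|v_j\|_{\epsilon_j}\le C\gamma_j .
$$

Let $V_j$ be the corresponding rotation. Define $\tilde H_j$ as $V_j^\dagger(S+Y)V_j$ minus its mean in $\Omega$. Set $B_j=V_j^\dagger BV_j-b$ and $q_j=q_{j-1}+b$. Then Eq. (A5) holds and $\tilde H_j\Omega=0$.

Since $|\tilde H_j-S|_\epsilon\le C\gamma_j\epsilon$, Eq. (A3) gives $[\tilde H_j-S]_1\le C\gamma_j$. At $j=0$, it also gives $[B_0]_{1/2}\le C_0\sqrt\chi$, which defines $C_0$. Summing over the steps and using Eq. (A4), we obtain
$$
[\tilde H_j-L_j]_1\le Cg_\rho,\qquad[B_j]_{1/2}\le e^{Cg_\rho}C_0\sqrt\chi .
$$
This closes the induction for sufficiently small $g_\rho$.

### 3. Consequences

Constants may now depend on the data listed below Eq. (10). Because $\omega_{\min}>0$, the shells are exhausted after finitely many steps. Equation (A6) then shows that $\Omega$ is the unique ground state in the final frame, and that the last $q_j$ equals $q$.

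For $j\ge1$ we have $\|q_j-q_{j-1}\|_{C^2}\le C\sqrt{\mu_j\epsilon_j}$. Summation gives Eq. (11).

Take $U=U_KV_0\cdots V_l$, so that $G_0=\tilde H_l+H_{>l}-B_l\xi_{>l}$. Equations (A1) and (A2) give
$$
\pm B_l\xi_{>l}\le\tfrac14L_l+32C_0^2\chi\mu_{>l}(H_{>l}+\epsilon_l).
$$
The derivative obeys such a bound with other constants. For small $g_\rho$, this and Eq. (A6) prove Eq. (12).

It remains to check the sizes. That of $B_l$ follows from Eqs. (A2) and (A6). Completing squares gives $hP_j\le H_j+\mu_jh^2/(2\epsilon_j^2)$, so $[P_j]_{1/2}\le C\sqrt{\mu_j}/\epsilon_j$. The operator $P_j$ commutes with the factors of $U$ preceding $V_j$. By Eq. (A4), the remaining factors change its norm by a bounded factor, up to a c-number.

Finally, $iU^\dagger U'$ is the sum of $iU_K^\dagger U_K'$ and the operators $iV_j^\dagger V_j'$, each conjugated by the later rotations. With one derivative included, their operator norms are at most $C$ and $C\gamma_j$. After their means are subtracted, Eq. (A3) bounds their $[\,\cdot\,]_{1/2}$ norms by $C$ and $C\gamma_j/\sqrt{\epsilon_j}$. Applying Eq. (A4) with one derivative gives the stated size.

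## Appendix B: Verification of the conditions

**Case (a).** Let the gap of $H_S$ be at least $2\epsilon_0$. Let $E_S$ be its ground-state energy and $\bar q$ its ground-state mean of $Q$. Measure the core oscillators from $\bar q$, and put $B=Q-\bar q$. Then
$$
K=H_S+H_{\rm osc}+\kappa_{\rm tot}B^2/2-B\xi_{\rm osc},
$$
where "osc" refers to the core oscillators.

We have $B^2\le C(H_S-E_S+\epsilon_0)$. By the analogue of Eq. (A1), the last two terms are bounded by $C\sqrt{\kappa_{\rm tot}}\,(H_S-E_S+H_{\rm osc}+\epsilon_0)$. For small coupling, the min-max principle gives (A) with $\rho=1/2$. We also get $B^2\le C(K-E_K+\epsilon_0)$, which implies (B). Condition (C) follows from Eq. (7).

**Case (b).** We use two consequences of Ref. [20]:

1. If the Hessian of a potential is at least $\omega_*^2$ times the mass matrix, the gap is at least $\omega_*$.
2. If a potential is jointly convex in the coordinates and a parameter, the ground-state energy is convex in that parameter.

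Both extend to a continuous core. Rounding the frequencies to finitely many values leaves finitely many coupled modes, and the forms converge in relative norm.

The Hessian of the potential in $K$ dominates
$$
aQ^2+\sum\kappa_k(x_k-Q)^2\ge c_2\Big(Q^2+\sum\kappa_kx_k^2\Big),
$$
where $c_2>0$ depends only on $a$ and $\kappa_{\rm tot}$. In the core, $\kappa_k\ge m_k\epsilon_0^2$. Hence (A) holds for all small $\epsilon_0$, with a fixed $\rho$.

The function $V-hQ+h^2/2a$ is jointly convex in $(Q,h)$, so the susceptibility is at most $1/a$. For small $\epsilon_0$, the map $\bar q\mapsto\langle Q\rangle_K$ is therefore a contraction. Its fixed point is $C^2$ by the implicit function theorem. At that point (B) holds with $\chi=1/2a$. Decreasing $\epsilon_0$ ensures (C). These choices are uniform in the number of oscillators.

**Case (c).** Let $B=Q-c$. Let $K_\epsilon$ be the core with $\epsilon_0=\epsilon$ and $\bar q=c$. Then $H=K_\epsilon+H_<-B\xi_<$, where "$<$" refers to the oscillators below $\epsilon$.

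Restricting Eq. (8) to their vacuum gives
$$
hB\le K_\epsilon-E+\chi_0h^2.\tag{B1}
$$
Insert $h=2\xi_<$ and use Eqs. (7) and (A1). For small $\epsilon$, we obtain
$$
0\le K_\epsilon-E+H_<\le2(H-E)+C\epsilon^{1+s}.\tag{B2}
$$
In particular, $0\le E_K-E\le C\epsilon^{1+s}$.

We claim that the gap of $K_\epsilon$ is at least a fixed multiple of $\epsilon$ for all small $\epsilon$. Suppose not. Then there is a sequence with $\epsilon\to0$ and $u\to u_*$, along which two orthonormal vectors have no quanta below $\epsilon$ and satisfy $\langle H-E\rangle=o(\epsilon)$.

Apply Eq. (B2) at a scale $w\ge\epsilon$. It bounds their mean number of quanta in $(w/2,w]$ by $o(\epsilon)/w+Cw^s$. Summing over dyadic scales, their mean number of quanta below a fixed small $w_0$ is at most $o(1)+Cw_0^s$.

Equation (B2) and continuity in $u$ give the same bound for their weight in the spectrum of $K_{w_0}(u_*)$ above $E+w_0/2$. The spectral subspace below that value is finite dimensional. This is because a finite-level system coupled to bosons of frequency at least $w_0$ has discrete spectrum within $w_0$ of its ground-state energy [21].

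Since $w_0$ is arbitrary, both sequences of vectors are precompact. By lower semicontinuity of the energy, their limits along a common subsequence are two orthonormal ground states of $H(u_*)$. This contradicts the assumption and proves the claim.

Now fix $\epsilon_0$ small. Replace $c$ by a sufficiently close smooth function $\bar q$, which changes $K$ by an arbitrarily small bounded operator. Condition (A) holds with $\rho$ independent of $\epsilon_0$. Equations (B1) and (B2) give (B) with $\chi=2\chi_0$. Equation (7) gives (C).
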